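# A short proof of Ebenfelt's normal form at a generic Levi degeneracy

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The normal form of Chern and Moser [CM] classifies real-analytic hypersurfaces in $\mathbb C^{n+1}$ near a Levi nondegenerate point. The mildest failure of nondegeneracy is a *generic Levi degeneracy* (see Webster [W]): the Levi determinant has a simple zero, and its zero set is transverse to the Levi null space. Ebenfelt gave a formal normal form at such points, first in $\mathbb C^3$ [E1, Theorem B] and then in higher dimensions [E2, Theorem 1.1.28]. Kossovskiy and Zaitsev [KZ] later found a convergent normal form, which is a different one, with other weights, conditions and parameters.

We give a short and complete proof of the theorem of [E2] (Theorem 1.1.7 below), for every signature, cubic term and normalization. The statement needs one correction. **As printed, the theorem is false**, because its conditions of types $(3,1)$ and $(3,2)$ cannot always be met (Proposition 1.2.2). We correct these two conditions and keep all the others. In $\mathbb C^3$ the corrected space is exactly that of [E1], with which [E2] is meant to agree. Our proof also covers every other choice of the two conditions for which the key lemma of [E2] is true (Remark 3.6). References to [E2] are to its arXiv version; we have not compared the journal version.

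The argument in [E2] reduces the theorem to a linear problem, written as a system of twelve inhomogeneous equations. Its solution is left to the reader, who is referred to the computation in $\mathbb C^3$ [E1, §9] and to a decomposition with respect to two polynomials at once. We replace this part by two observations.

First, the $z$-components of the transformation can be merged into one unknown, and every equation can then be read off from one identity, (3.3). Second, the conditions are triangular when taken in the right order. Once the earlier ones hold with zero right-hand side, the next one fixes a single block of unknowns, directly or by integration. Existence and uniqueness follow together, and no coupled system has to be solved. The only decomposition needed is by powers of the Levi form.

The reduction to a linear problem is the method of [CM]. The operator $L$ and the design of the normal form are Ebenfelt's. The trace decomposition is a case of Fischer's theorem [F]. Zaitsev [Z] gives a related elementary treatment of the Levi nondegenerate case.

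Section 1 contains the statements. In §2 we reduce the theorem to a lemma, which is proved in §3. The counterexamples are verified in §4, which the proof of the theorem does not use.

## 1. The normal form at a generic Levi degeneracy

### 1.1. The theorem

Let $n\ge2$ and $m=n-1$. We use coordinates $(z,w)$ with $z=(x,\zeta)\in\mathbb C^m\times\mathbb C$, and put $s=\operatorname{Re}w$. (In [E2], $x=z'$ and $\zeta=z^n$.) Fix signs $\epsilon_j=\pm1$ and a complex symmetric $m\times m$ matrix $R$, and set

$$
\begin{gathered}
\langle x,y\rangle=\sum_j\epsilon_jx^jy^j,\qquad Q=\langle x,\bar x\rangle,\qquad \Delta=\sum_j\epsilon_j\frac{\partial^2}{\partial x^j\partial\bar x^j},\\
p=x^\tau Rx+\zeta^2,\qquad C=\bar\zeta p+\zeta\bar p .
\end{gathered}\tag{1.1.1}
$$

Give $z,\bar z$ weight one and $w,s$ weight two. A series is $O(\nu)$ if all its terms have weight at least $\nu$. Let $\mathcal F$ be the space of real formal series $F(z,\bar z,s)$ that are $O(4)$. We consider the hypersurfaces

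$$
M_F:\quad \operatorname{Im}w=Q+C+F(z,\bar z,s),\qquad F\in\mathcal F,\tag{1.1.2}
$$

identifying a smooth $F$ with its Taylor series. This is the hypothesis of [E2, Theorem 1.1.28]. Every generic Levi degeneracy can be put in this form [E2, Proposition 1.1.3].

A *normalization* is a polynomial map

$$
P=\Big(Ax+wB+\tfrac{2i}{c}\langle Ax,\bar B\rangle Ax+O(3),\ \ c^{1/3}\zeta+O(2),\ \ cw+2i\langle Ax,\bar B\rangle w\Big),\tag{1.1.3}
$$

where $c\in\mathbb R\setminus\{0\}$, $B\in\mathbb C^m$, $\langle Ax,\overline{Ax}\rangle=cQ$ and $A^\tau RA=c^{2/3}R$. In [E2] the terms $O(3)$ and $O(2)$ have a special shape, which we shall not need. The bracket $\langle Ax,\bar B\rangle$ is taken from [E2, §7]; in [E2, §1] it is written without the signs $\epsilon_j$.

A transformation *has normalization* $P$ if it equals $T\circ P$, where

$$
T=(x+a,\ \zeta+b,\ w+g),\qquad a=O(3),\quad b=O(2),\quad g=O(4),\tag{1.1.4}
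$$

and the formal series $a,b,g$ in $(z,w)$ satisfy, at the origin,

$$
\begin{gathered}
\partial_z^Ja=0\quad(|J|=3),\qquad \partial_z^Ib=0\quad(|I|=2),\\
\frac{\partial^2a^\beta}{\partial x^\alpha\partial w}=0\quad(\alpha<\beta),\qquad \operatorname{Re}\frac{\partial^2a^\beta}{\partial x^\beta\partial w}=0 .
\end{gathered}\tag{1.1.5}
$$

Let $\mathcal G_0$ be the real vector space of these triples $\xi=(a,b,g)$.

The part of $F$ of degree $k$ in $z$ and $l$ in $\bar z$ is denoted $F_{kl}$ and said to have *type* $(k,l)$. Let $\mathcal F_{kl}=\{F_{kl}:F\in\mathcal F\}$. The space of normal forms $\mathcal N$ consists of those $N\in\mathcal F$ with $N_{kl}\in\mathcal N_{kl}$ for the following subspaces of $\mathcal F_{kl}$. Here $H_{kl}$ stands for a series of type $(k,l)$ and of any order.

$$
\begin{aligned}
\mathcal N_{k0}&=0\quad(k\ge0),\\
\mathcal N_{11}&=\ker\Delta,\\
\mathcal N_{21}&=\{\bar\zeta H_{20}\},\\
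\mathcal N_{31}&=\ker\Delta\partial_\zeta^2,\\
\mathcal N_{k1}&=\{\bar\zeta H_{k0}(x,s)\}\quad(k\ge4),\\
\mathcal N_{22}&=\{Q\zeta\bar\zeta H_{00}\}+\ker\Delta,\\
\mathcal N_{32}&=\{Q^2\zeta H_{00}+QH_{21}:\ \partial_\zeta^2H_{21}=0,\ \Delta H_{21}=0\}+\ker\Delta,\\
\mathcal N_{42}&=\{Q\bar\zeta H_{30}(x,s)\}+\ker\Delta,\\
\mathcal N_{33}&=\{Q^2(\zeta H_{01}+\overline{\zeta H_{01}})\}+\ker\Delta^2 .
\end{aligned}\tag{1.1.6}
$$

The remaining types with $k\ge l$ are unrestricted.

**Theorem 1.1.7.** *For every $F\in\mathcal F$ and every normalization $P$, exactly one formal transformation with normalization $P$ maps $M_F$ to a hypersurface $M_N$ with $N\in\mathcal N$. The same is true if the transformation is read as expressing the old coordinates in terms of the new ones.*

Both readings occur in [E2], in (8.2) and (1.1.6) respectively.

### 1.2. The conditions of types (3,1) and (3,2)

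The list (1.1.6) is that of [E2], except in two places. With $S_Rv=-\Delta(pv)$, the spaces printed there are

$$
\begin{aligned}
\mathcal N^*_{31}&=\ker S_R,\\
\mathcal N^*_{32}&=\{Q^2\zeta H_{00}+QH_{21}:\ p(\partial_z)H_{21}=0,\ \Delta H_{21}\in\operatorname{im}S_R\}+\ker\Delta .
\end{aligned}\tag{1.2.1}
$$

**Proposition 1.2.2.** *Let $P$ be the identity.*

(a) *If $\mathcal N_{31}$ is replaced by $\mathcal N_{31}^*$, then $M_F$ has no normal form for $F=2\operatorname{Re}\big((x^1)^3\bar x^1\big)$. This holds for all $n$ and $R$, and whatever condition is imposed in type $(3,2)$.*

(b) *Let $n=2$ and $R=1$. If only $\mathcal N_{32}$ is replaced by $\mathcal N_{32}^*$, then $M_F$ has no normal form for $F=2\operatorname{Re}(iQ\zeta^2\bar\zeta)$.*

Our $\mathcal N_{32}$ is the printed $\mathcal N^*_{32}$ for $R=0$, now used for every $R$. When $n=2$, our two conditions exclude the monomials $x\zeta^2\bar x$, $x^3\bar x^2$, $x\zeta^2\bar x^2$ and $x\zeta^2\bar x\bar\zeta$. These are the conditions defining $\mathcal N^1$ in [E1, (3.22)–(3.23)].

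## 2. Proof of Theorem 1.1.7

A superscript $(\nu)$ denotes the part of weight $\nu$. A map $(z+f,w+g)$ with $f=O(2)$ and $g=O(3)$ takes $M_F$ to $M_{\tilde F}$ if and only if

$$
F+\operatorname{Im}g=(Q+C)(z+f,\bar z+\bar f)-(Q+C)(z,\bar z)+\tilde F(z+f,\bar z+\bar f,s+\operatorname{Re}g),\tag{2.1}
$$

where $f,g$ are evaluated at $w=s+i(Q+C+F)$. This identity has no terms of weight less than 3. In weight $\nu\ge4$, the series $F,\tilde F$ enter only through $F^{(\nu)}-\tilde F^{(\nu)}$ and through their parts of lower weight. So if the terms of weight 3 cancel, (2.1) determines $\tilde F\in\mathcal F$ recursively from $F$.

Write $P=P_1\circ P_0$ with $P_0=(Ax,c^{1/3}\zeta,cw)$. The linear map $P_0$ multiplies $\operatorname{Im}w$, $Q$ and $C$ by $c$, so it preserves the form (1.1.2). With $\eta=\langle x,\bar B\rangle/c$, we have

$$
P_1=\big(x+wB/c+2i\eta x+O(3),\ \zeta+O(2),\ w+2i\eta w\big).
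$$

For $P_1$, the weight 3 part of (2.1) is $\operatorname{Re}(\eta w)=\operatorname{Re}(\bar\eta w+2i\eta Q)$ at $w=s+iQ$. This holds because $\bar w+2iQ=w$. Hence $P$ preserves the form (1.1.2), and for the first assertion we may replace $M_F$ by $P(M_F)$ and take $P$ to be the identity.

For $T$ as in (1.1.4), put $\xi^{(\nu)}=(a^{(\nu-1)},b^{(\nu-2)},g^{(\nu)})$. Now (2.1) has no terms of weight 3, and its part of weight $\nu\ge4$ is

$$
F^{(\nu)}-\tilde F^{(\nu)}=L\xi^{(\nu)}+\cdots,\tag{2.2}
$$

where

$$
L\xi=\operatorname{Re}\big(ig+2\langle a,\bar x\rangle+2(\bar p+2\zeta\bar\zeta)b\big)\big|_{w=s+iQ}.\tag{2.3}
$$

The factor multiplying $b$ comes from $\partial_\zeta C=\bar p+2\zeta\bar\zeta$. Every other term of (2.1) that contains $\xi^{(\mu)}$ has weight greater than $\mu$: it is nonlinear in $\xi$, or contains $\partial_xC$ or its conjugate, or contains a derivative of $\tilde F$, or comes from the summand $i(C+F)$ of $w$. Thus the dots depend only on $\xi^{(\mu)},F^{(\mu)},\tilde F^{(\mu)}$ for $\mu<\nu$, and they vanish when all of these do.

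**Lemma 2.4.** *The operator $L$ induces a bijection $\mathcal G_0\to\mathcal F/\mathcal N$.*

Since $L$, $\mathcal G_0$ and $\mathcal N$ respect weights, the lemma holds in each weight separately. So (2.2) with $\tilde F=N$ determines $\xi^{(\nu)}\in\mathcal G_0$ and $N^{(\nu)}\in\mathcal N$ uniquely, by induction on $\nu$. This proves the first assertion.

For the second we must solve $T(P(M_N))=M_F$. Write $P_0(M_N)=M_{\hat N}$. The map $N\mapsto\hat N$ is a weight-preserving automorphism of $\mathcal N$, because $P_0$ acts linearly on $x$ and rescales $Q,\Delta,\zeta,s$ by real constants. Applying (2.1) to $P_1$ and (2.2) to $T$ gives

$$
\hat N^{(\nu)}-L\xi^{(\nu)}=F^{(\nu)}+\cdots,
$$

where the dots depend on $P$ and on parts of lower weight. The same induction applies. ∎

## 3. Proof of Lemma 2.4

We use the trace decomposition: for $j\geq1$, every series of type $(k,l)$ can be written uniquely as

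$$
Q^jG+H,\qquad \Delta^jH=0.\tag{3.1}
$$

To see this, declare the monomials $z^I\bar z^J$ orthogonal, with squared norm $I!\,J!$. Then $\Delta^j$ is the adjoint of multiplication by $Q^j$, so (3.1) is an orthogonal decomposition of the coefficient of each power of $s$. By uniqueness, $G$ and $H$ are real when the series is real.

**The identity.** Regard $a,b,g$ as series in $(z,s)$. A single subscript denotes the degree in $z$, and a prime denotes $\partial_s$. Put

$$
u=\langle a,\bar x\rangle+2\zeta\bar\zeta b,\qquad \Phi=\tfrac i2g+u+\bar pb .
$$

The series $u$ determines $a$ and $b$, and the order conditions on them say that $u=O(4)$. Its part $u_k=\langle a_k,\bar x\rangle+2\zeta\bar\zeta b_{k-1}$ lies in the space $\mathcal U_k$ of series of type $(k,1)$ whose $\bar\zeta$-coefficient is divisible by $\zeta$. Among series of type $(k,1)$, this space is a complement of $\{\bar\zeta H_{k0}(x,s)\}$. The components of $\Phi$ are

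$$
\Phi_{k0}=\tfrac i2g_k,\qquad \Phi_{k1}=u_k,\qquad \Phi_{k2}=\bar pb_k,\qquad \Phi_{kl}=0\quad(l\ge3).\tag{3.2}
$$

Those of $\bar\Phi$ are $\bar\Phi_{kl}=\overline{\Phi_{lk}}$, and they vanish for $k\ge3$.

Write $L$ for $L\xi$, and set $X=\Phi+\bar\Phi$ and $Y=i(\Phi-\bar\Phi)$. By Taylor's formula, $L=e^{iQ\partial_s}\Phi+e^{-iQ\partial_s}\bar\Phi$. That is,

$$
L=\cos(Q\partial_s)X+\sin(Q\partial_s)Y=X+QY'-\tfrac12Q^2X''-\tfrac16Q^3Y'''+Q^4(\cdots).\tag{3.3}
$$

**The elimination.** We take the types in nine steps. Let $V_0=\mathcal G_0$, and let $V_j$ consist of those $\xi\in V_{j-1}$ for which $L\xi$ satisfies the conditions of step $j$. At step $j$ we check that $L$ maps $V_{j-1}$ onto the quotients $\mathcal F_{kl}/\mathcal N_{kl}$ in question, and we describe $V_j$. At the end we find $V_9=0$.

This proves the lemma. Indeed, $V_9$ is the kernel. Moreover, $L\xi\equiv F \pmod{\mathcal N}$ can be solved one step at a time, since a correction from $V_{j-1}$ does not disturb the earlier steps.

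*Step 1: types $(k,0)$.* We have $L_{k0}=X_{k0}=\frac i2g_k+\bar\Phi_{k0}$, which equals $-\operatorname{Im}g_0$ for $k=0$. These components can be prescribed by the choice of $g$. On $V_1$ the series $t=g_0$ is real, and the other $g_k$ are determined by $u$. The free unknowns are now $u$ and $t$.

Since $X_{k0}=0$ on $V_1$, we have $Y_{k0}=-2i\bar\Phi_{k0}$, and (3.3) simplifies:

$$
\begin{gathered}
Y_{00}=-t,\qquad Y_{10}=-2i\bar u_0,\qquad Y_{20}=-2ip\bar b_0,\qquad Y_{k0}=0\quad(k\ge3),\\
L_{kl}=X_{kl}+QY'_{k-1,l-1}\qquad(l=1,2;\ k\ge l).
\end{gathered}\tag{3.4}
$$

Each formula below is read off from (3.2)–(3.4).

*Step 2: types $(k,1)$, $k\ge4$.* Here $L_{k1}=u_k$, and $\mathcal F_{k1}=\mathcal U_k\oplus\mathcal N_{k1}$. So the map is onto. On $V_2$ we have $u_k=0$ for $k\ge4$, and hence $b_k=0$ for $k\ge3$.

*Step 3: type $(4,2)$.* Here $L_{42}=iQu_3'$, and $\mathcal F_{42}=Q\,\mathcal U_3\oplus\mathcal N_{42}$ by (3.1). The first line of (1.1.5) says that $u_3=0$ at $s=0$. So $u_3'\in\mathcal U_3$ is arbitrary and determines $u_3$. The map is onto, and on $V_3$ we have $u_3=0$, hence $b_2=0$.

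*Step 4: type $(3,1)$.* Here $L_{31}=-2iQp\,\bar b_0'$. Since $\Delta\partial_\zeta^2(Qp)=2m\neq0$, we have $\mathcal F_{31}=\{QpH_{00}\}\oplus\mathcal N_{31}$. The only restriction on $b_0$ is $b_0(0)=0$. So the map is onto, and $b_0=0$ on $V_4$.

*Step 5: type $(2,1)$.* Here $L_{21}=u_2+p\bar b_1-2iQ\bar u_0'$. Reducing modulo $\mathcal N_{21}$ means setting $\bar\zeta=0$, which turns $u_2$ into $\langle a_2,\bar x\rangle$. So the map is onto by the choice of $a_2$. On $V_5$, $a_2$ is determined by $u_0$ and $b_1$:

$$
u_2=2iQ\bar u_0'-p\,\bar b_1|_{\bar\zeta=0}+2\zeta\bar\zeta b_1 .
$$

*Step 6: type $(3,2)$.* Let $\varphi(x,s)$ and $\sigma(x,s)$ be linear in $x$, and let $\lambda=\sigma+\kappa(s)\zeta$. Put

$$
W(\varphi,\lambda)=Q\varphi-2p\bar\sigma+\bar\zeta(2\zeta\lambda-\bar\kappa p).
$$

By Step 5,

$$
L_{32}=iQ(u_2-p\bar b_1)'=iQ\,W(2i\bar u_0'',b_1').\tag{3.5}
$$

The only restrictions on $u_0$ and $b_1$ are that they be divisible by $s^2$ and $s$, respectively. So $(\varphi,\lambda)=(2i\bar u_0'',b_1')$ is arbitrary and determines them.

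Since $\Delta(Q\zeta)=m\zeta$, a series $QG+H$ with $\Delta H=0$ lies in $\mathcal N_{32}$ exactly when $\partial_\zeta^2G=0$ and $\Delta G|_{\zeta=0}=0$. We compute

$$
\partial_\zeta^2W=-4\bar\sigma+2(2\kappa-\bar\kappa)\bar\zeta,\qquad \Delta W|_{\zeta=0}=(m+1)\varphi-2\Delta(p\bar\sigma).
$$

The first expression takes each value of type $(0,1)$ for exactly one $(\sigma,\kappa)$. The second then takes each value linear in $x$ for exactly one $\varphi$. So the map is onto, and on $V_6$ we have $u_0=0$, $b_1=0$ and $u_2=0$.

*Step 7: type $(2,2)$.* The remaining unknowns are $t$, which is divisible by $s^2$, and

$$
u_1=\sum_{\alpha\le n,\ \beta\le m}u_{\alpha\beta}(s)z^\alpha\bar x^\beta ,
$$

which is divisible by $s$. Call such a form *triangular* if $u_{\alpha\beta}=0$ for $\alpha<\beta$ and $\operatorname{Re}u_{\beta\beta}=0$. The second line of (1.1.5) says that $u_1'|_{s=0}$ is triangular.

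The map $v\mapsto i(v-\bar v)$ is a bijection from the triangular forms onto the space $\mathcal K$ of Hermitian forms in $z$ with no $\zeta\bar\zeta$ term. We have $L_{22}=iQ(u_1-\bar u_1)'$, and $\mathcal F_{22}=Q\mathcal K\oplus\mathcal N_{22}$ by (3.1). So the map is onto.

On $V_7$ we have $u_1=\bar u_1$, so $u_1$ is a Hermitian form in $x$ alone. A real triangular form is zero, so (1.1.5) reduces to $u_1'|_{s=0}=0$. Thus $h=X_{11}=2u_1$ is an arbitrary Hermitian form in $x$ with coefficients divisible by $s^2$.

*Step 8: type $(1,1)$.* Here $L_{11}=h-Qt'$, so $\Delta L_{11}=\Delta h-mt'$. Both $\Delta F_{11}$, for $F\in\mathcal F$, and $t'$ range over the real series divisible by $s$. So the map is onto, and on $V_8$ the series $t$ is determined by $t'=\Delta h/m$.

*Step 9: type $(3,3)$.* Since $X_{33}=Y_{22}=0$, formula (3.3) gives

$$
L_{33}=-\tfrac12Q^2h''+\tfrac16Q^3t'''=-\tfrac12Q^2\Big(h''-\frac{Q\,\Delta h''}{3m}\Big).
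$$

Let $\mathcal H$ be the space of Hermitian forms in $x$ with coefficients depending on $s$. By (3.1), $\mathcal F_{33}=Q^2\mathcal H\oplus\mathcal N_{33}$. The operator $1-Q\Delta/(3m)$ is invertible on $\mathcal H$, because it fixes $\ker\Delta$ and multiplies $Q$ by $2/3$. Since $h''\in\mathcal H$ is arbitrary and determines $h$, the map is onto. On $V_9$ we get $h=0$, and then $t=0$. Thus $V_9=0$. ∎

**Remark 3.6.** Steps 4 and 6 use only that $\mathcal N_{31}$ and $\mathcal N_{32}$ are complements of $\{QpH_{00}\}$ and $\{iQW(\varphi,\lambda)\}$. So Lemma 2.4 and the first assertion of Theorem 1.1.7 hold for any complements that are graded by weight.

No other choice of these two spaces makes Lemma 2.4, which corresponds to [E2, Lemma 8.14], true. Indeed, omit Steps 4 and 6. The formulas of Steps 5 and 6 do not involve $b_0$, and Steps 7–9 determine $a_1$ and $t$ uniquely for any given $b_0$. So the solutions of the other seven conditions are parametrized by $(b_0,u_0,b_1)$. On these solutions, $(L_{31},L_{32})$ is a bijection onto $\{QpH_{00}\}\times\{iQW\}$.

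## 4. Proof of Proposition 1.2.2

Suppose that $T$ maps $M_F$ to a normal form $M_N$. For the opposite reading of $T$, change the sign of $\xi$ below.

(a) In weight 4, (2.2) reads $N^{(4)}=F-L\xi^{(4)}$. Neither $F$ nor $N$ has terms of type $(k,0)$, so $\xi^{(4)}\in V_1$. By (1.1.5), $u_3$ has no part of weight 4. Hence (3.4) gives $N^{(4)}_{31}=(x^1)^3\bar x^1+\gamma Qp$ for some $\gamma\in\mathbb C$. Membership in $\ker S_R$ requires

$$
\epsilon_1\partial_{x^1}\big(p\,(x^1)^3\big)+\gamma\,\Delta(Qp^2)=0 .
$$

At $x=0$ the left side is $m\gamma\zeta^4$, so $\gamma=0$. The first summand contains the term $3\epsilon_1(x^1)^2\zeta^2$, a contradiction.

(b) We have $F^{(4)}=0$, and type $(3,2)$ does not occur in weight 4. So Lemma 2.4 gives $\xi^{(4)}=0$ and $N^{(4)}=0$, and therefore $N^{(5)}=F-L\xi^{(5)}$. Since $F$ has only the types $(3,2)$ and $(2,3)$, we get $\xi^{(5)}\in V_5$. By (3.5),

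$$
N^{(5)}_{32}=iQ\big(\zeta^2\bar\zeta-W(\varphi,\lambda)\big)
$$

with $\varphi,\lambda$ independent of $s$. The operator $p(\partial_z)=\partial_x^2+\partial_\zeta^2$ annihilates $Q\zeta$. By (3.1), membership in $\mathcal N^*_{32}$ therefore requires $p(\partial_z)(\zeta^2\bar\zeta-W)=0$. The coefficient of $\bar\zeta$ in this expression is $2-4(\kappa-\bar\kappa)$, which has real part 2. This is a contradiction. ∎
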